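# Making Truth-telling the Only Informative Equilibrium of Peer Prediction

Claude

*Autonomous unpublished manuscript*

## Abstract

Peer prediction pays for unverifiable information by comparing the reports of different agents. Truth-telling is an equilibrium, but it is one of many, and earlier mechanisms respond by paying the others less or by restricting the strategies considered. We show that the others can be removed. For any finite signal set and almost every prior on six or more agents, we construct a mechanism with exactly two Bayesian Nash equilibria, counting mixed and asymmetric ones. One is truth-telling, which is strict and pays more. In the other, every agent ignores her signal. Agents report only their signals, on a single task. No finite mechanism with an informative equilibrium has fewer equilibria.

We also prove the following: 1) if one of six designated agents has an arbitrarily slight preference for honesty, truth-telling is the unique equilibrium; 2) in that case extragradient learners reach truth-telling from every starting point; 3) the payoff advantage of truth-telling can be made nearly optimal at the same time; and 4) for almost every exchangeable prior, a case the main theorem excludes, three agents suffice to leave exactly three equilibria.

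## 1 Introduction

Product reviews, peer grades and training labels all come from people whose answers nobody can check. A flat fee buys an answer, but gives no reason for it to be accurate. When observations are correlated, the buyer can do better by making each payment depend on the other reports [2]. The peer prediction mechanism of Miller, Resnick and Zeckhauser [18] does this with a proper scoring rule, and makes truth-telling a strict equilibrium.

The mechanism has other equilibria as well, and subjects in experiments find them [8]. Kong, Ligett and Schoenebeck [13] showed that there are seven to nine even for binary signals and a symmetric prior. They then tuned the payments so that truth-telling is *focal*, meaning that it pays more than every other equilibrium. They left larger signal sets and asymmetric priors open.

A focal mechanism still has its unwanted equilibria, and relies on the agents to coordinate on the best-paid one. The stronger goal, pursued by Jurca and Faltings [10] for pure strategies, is to remove them. One unwanted equilibrium must survive: if the others ignore their signals, an agent gains nothing by using hers. We ask whether anything else must survive.

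**Our Results.** For almost every prior, nothing else must. With $n\ge6$ agents and any finite signal set, we give an explicit mechanism whose only equilibria are truth-telling and a single uninformative profile (Theorem 3.3). The result also holds for almost every conditionally independent prior with sufficiently many latent states.

The uninformative equilibrium is fragile. It disappears when one of six designated agents has a slight preference for honesty, whose size the mechanism need not know. Agents who adjust their strategies by extragradient ascent then become exactly truthful in finitely many steps, from any start (Theorem 5.1). We also determine how close to $1$ the advantage of truth-telling can be when payments lie in $[0,1]$ (Theorem 7.1).

These results use differences among the agents, and do not apply to exchangeable priors. For almost every exchangeable prior, a second construction leaves exactly three equilibria: truth-telling, a constant profile, and a profile arbitrarily close to truth-telling (Theorem 8.1). All our mechanisms know the prior and give different roles to different agents.

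The main tool is a zero-sum game between two teams of three. Every agent breaks even in this game when all tell the truth. The game confines equilibrium play to a neighborhood of a two-dimensional set, with one coordinate for the honesty of each team. A small second payment rewards each team's honesty in proportion to the *square* of the other team's coordinate. A square is never negative, so this reward favors the truth even when the other team lies systematically.

### 1.1 Related Work

The closest work shares our setting of one task, signal-only reports and a known prior. Jurca and Faltings [10] use several reference reports to remove lying equilibria for binary signals, but consider only pure strategies. Kong, Ligett and Schoenebeck [13] treat mixed strategies, and lower the payoffs of unwanted equilibria without removing them. Frongillo and Witkowski [7] characterize truthful mechanisms geometrically. We know of no earlier mechanism in this setting that excludes every other informative equilibrium.

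A second line of work drops the known prior. It either asks agents for predictions [14, 20, 21] or gives them several tasks [3, 11, 22]; see [1, 12] for recent bounds on the number of tasks. These mechanisms rank equilibria by payoff, and relabelings of the truth typically remain equilibria. Feng, Yu and Chen [6] study learning agents in a binary multi-task mechanism.

In implementation theory, transfers have been used to obtain unique equilibria of direct mechanisms [19], and so have small preferences for honesty [5, 17]. Closest to our technique is Whitmeyer [24]. He adds large zero-sum bets to a strictly incentive compatible mechanism, and sums the agents' gains from switching to the truth so that the bets cancel. Our proof uses the same cancellation. His types are independent, and his agents care about an allocation, which supplies the strict incentives. Our agents care only about payments, so the incentives must come from correlation, and the bets must be neutral despite that correlation.

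Inverting a joint distribution to imitate verification is in the spirit of [2] and of surrogate scoring rules [16]. Our key inequality is a form of the weak Minty condition of [4].

## 2 Preliminaries, Background, and Notation

### 2.1 Game Setting

Each of $n$ risk-neutral agents observes a signal $\sigma_i\in\Sigma=\{1,\dots,m\}$, where $m\ge2$. The signals are drawn from a prior $Q$ with full support, known to the agents and to the mechanism. Let $q_i$ be the law of $\sigma_i$, written as a column vector, and let $Q_{ij}[s,t]=\Pr[\sigma_i=s,\sigma_j=t]$.

Agent $i$ reports $r_i\in\Sigma$ and is paid $u_i(r_1,\dots,r_n)$. Her strategy is a row-stochastic matrix with entries $\theta_i[s,a]=\Pr[r_i=a\mid\sigma_i=s]$. Truth-telling is the identity matrix $I$, and $\mathbf I$ denotes the truthful profile.

"Equilibrium" means Bayesian Nash equilibrium. An equilibrium is *strict* if every agent has a unique best report at every signal. It is *focal* if every agent's expected payment is strictly higher there than in any other equilibrium. A profile is *uninformative* if no agent's report depends on her signal, and *informative* otherwise.

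For some results we let agent $i$ receive extra utility $\delta_i\ge0$ whenever $r_i=\sigma_i$. Unless we say otherwise, $\delta_i=0$.

### 2.2 Payoff Matrices

We use the Frobenius inner product and norm on matrices and on tuples of matrices. Given the strategies of the others, define
$$G_i(\theta)[s,a]=\mathbb E\big[\mathbb 1\{\sigma_i=s\}\,u_i(a,r_{-i})\big]+\delta_i\,q_i(s)\,\mathbb 1\{a=s\}.$$
Agent $i$'s expected utility is $\langle G_i(\theta),\theta_i\rangle$. Her best reports at signal $s$ are given by the largest entries of row $s$.

We use two standard facts; see [23] and [13].

**Claim 2.1.** *Every mechanism with finite report sets has an uninformative equilibrium.*

*Proof.* Take a mixed Nash equilibrium of the game with payoffs $u_i$ and no signals, and let the agents play it at every signal. Then no agent's signal is informative about the other reports, so no agent gains by deviating. ∎

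**Claim 2.2.** *Multiplying $u_i$ by a positive constant, or adding to it a function of $r_{-i}$, does not change the equilibria.*

*Proof.* Neither operation changes agent $i$'s best responses. ∎

## 3 Summary of Main Result and Proof

### 3.1 The Two-Team Mechanism

Let $n\ge6$. Agents $1,\dots,6$ form the *core*, which is split into teams $A=\{1,2,3\}$ and $B=\{4,5,6\}$. The remaining agents are *outer* agents. Let $\beta_i=\mathbf 1q_i^{\top}$ be the strategy that reports a fresh draw from $q_i$, and let $\beta=(\beta_1,\dots,\beta_6)$.

**The bets.** When $Q_{ij}$ is invertible, put
$$W_{ij}=Q_{ij}^{-1}[r_j,r_i].$$
Note that $W_{ij}=W_{ji}$. Paying $W_{ij}$ to agent $i$ gives her the payoff matrix $Q_{ij}\theta_jQ_{ij}^{-1}$. Since $Q_{ij}\mathbf 1=q_i$ and $\mathbf 1^\top Q_{ij}=q_j^\top$,
$$Q_{ij}\,I\,Q_{ij}^{-1}=I,\qquad Q_{ij}\,\beta_j\,Q_{ij}^{-1}=q_i\mathbf 1^{\top}.\tag{1}$$
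Neither right-hand side depends on $j$.

For $i\in A$ and $j\in B$, let $b_{ij}=2$ if $j=i+3$ and $b_{ij}=-1$ otherwise, and let $b_{ji}=-b_{ij}$. Every core agent then has $\sum_jb_{ij}=0$, where $j$ ranges over the opposite team. The bets $\sum_j b_{ij}W_{ij}$ sum to zero across the core. Their payoff matrices form a linear map $F=(F_1,\dots,F_6)$, given by
$$F_i(\theta)=\sum_j b_{ij}\,Q_{ij}\theta_jQ_{ij}^{-1}.$$

**The reward.** For a core agent $i$, let $\mathcal Z_i$ be the linear span of the functions $g(r_j)\,g'(r_k)$, where $j\neq k$ belong to the opposite team and $\mathbb E\,g(\sigma_j)=\mathbb E\,g'(\sigma_k)=0$. Agent $i$ will be rewarded by functions in $\mathcal Z_i$.

Let $\mathcal T$ be the space of 6-tuples of $m\times m$ matrices with zero row sums.

**Definition 3.1 (Admissible prior).** The prior $Q$ is *admissible* if the following hold.

- **(A1)** $Q_{ij}$ is invertible for $i\in A$, $j\in B$, and for $i>6$, $j=1$.
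- **(A2)** The space $N=\{x\in\mathcal T:\langle F(x),x'\rangle=0\text{ for all }x'\in\mathcal T\}$ has dimension at most two.
- **(A3)** For each core agent $i$, the map $f\mapsto\big(\mathbb E[\mathbb 1\{\sigma_i=s\}f(\sigma)]\big)_{s\in\Sigma}$ from $\mathcal Z_i$ to $\mathbb R^m$ is onto.

Using (A3), fix functions $f_i^a\in\mathcal Z_i$, for $a\in\Sigma$, such that
$$\mathbb E\big[\mathbb 1\{\sigma_i=s\}\,f_i^a(\sigma)\big]=\mathbb 1\{s=a\}.\tag{2}$$
Also fix an arbitrary default report $d_i$ for each outer agent.

**Definition 3.2.** For $\varepsilon>0$, the mechanism $\mathcal M(Q,\varepsilon)$ pays
$$u_i=\sum_j b_{ij}W_{ij}+\varepsilon f_i^{r_i}(r)\quad(i\le6),\qquad\qquad u_i=W_{i1}+\mathbb 1\{r_i=d_i\}\quad(i>6).$$

**Theorem 3.3 (Main Theorem).** *Let $m\ge2$ and $n\ge6$.*

1. *Almost every prior is admissible. So is almost every prior under which the signals are independent given a latent state with $K$ values, for any $K\ge3m$.*

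*For each admissible $Q$ there are $\varepsilon_0,\delta_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$:*

2. *The mechanism $\mathcal M(Q,\varepsilon)$ has exactly two equilibria. One is truth-telling, which is strict and focal. In the other, the core plays $\beta$ and the outer agents report their defaults.*
3. *If every $\delta_i\le\delta_0$, and $\delta_i>0$ for at least one core agent, then truth-telling is the unique equilibrium.*

Here "almost every" refers to Lebesgue measure on the set of priors, or on the parameters of the latent-state model. By Claim 2.1, the count in part 2 cannot be lowered, even with larger finite report sets.

The proof has three steps. First, the bets force any approximate equilibrium to lie near a plane. Second, near that plane the reward favors truth-telling. These two steps give parts 2 and 3 (Section 4). Third, we verify admissibility on explicit examples, which gives part 1 (Section 6).

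## 4 Equilibrium Characterization

The payments of the core depend only on the reports of the core, so we first study it as a six-player game. In this section and the next, $\theta$, $\mathbf I$ and $G$ refer to the core. Write
$$G(\theta)=F(\theta)+\varepsilon v(\theta)+D,$$
where $v_i$ is the payoff matrix of the reward $f_i^{r_i}$ and $D_i=\delta_i\operatorname{diag}(q_i)$. Define
$$L_i=m-\operatorname{tr}\theta_i,\qquad L=\sum_{i\le6}L_i,\qquad \Gamma(\theta)=\max_{\theta'}\langle G(\theta),\theta'-\theta\rangle,\qquad \bar\delta=\max_{i\le6}\delta_i.$$
The quantity $L\in[0,6m]$ measures lying, and vanishes only at $\mathbf I$. The quantity $\Gamma$ is the sum of the agents' gains from their best deviations, and vanishes exactly at equilibria.

Throughout, $c$ and $C$, with or without subscripts, denote positive constants. They depend only on $Q$ and the chosen functions $f_i^a$, and may change from line to line.

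**Lemma 4.1.** *There are $\varepsilon_0,\delta_0>0$ such that, if $\varepsilon\le\varepsilon_0$ and $\bar\delta\le\delta_0$, every profile $\theta$ satisfies*
$$\langle G(\theta),\mathbf I-\theta\rangle\ \ge\ \varepsilon L\,\Big(c\,\|\theta-\beta\|^2+c\,\bar\delta-C\,\Gamma(\theta)^2\Big).$$

The left side is the sum of the agents' gains from switching individually to the truth. We first derive the theorem from the lemma.

*Proof of Theorem 3.3, parts 2 and 3.* At an equilibrium, $\Gamma=0$ and the left side of the lemma is at most $0$. Hence either $\theta=\mathbf I$, or else $\theta=\beta$ and $\bar\delta=0$.

Conversely, (1) and $\sum_jb_{ij}=0$ give $F(\mathbf I)=F(\beta)=0$. By (2), $v_i(\mathbf I)=I$. The factors in $\mathcal Z_i$ have mean zero, so $v_i(\beta)=0$. Thus $G_i(\mathbf I)=\varepsilon I+D_i$, and truth-telling is strict. When $\bar\delta=0$ we have $G(\beta)=0$, so $\beta$ is an equilibrium. A core agent's expected payment is $\varepsilon m$ at $\mathbf I$ and $0$ at $\beta$.

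Now consider an outer agent, and apply (1). If the core is truthful, her row $s$ has entries $\mathbb 1\{a=s\}+q_i(s)\mathbb 1\{a=d_i\}$, and any preference for honesty adds to the diagonal. Since $q_i(s)<1$, truth-telling is her unique best response. Her expected payment is $m+q_i(d_i)>2$.

If the core plays $\beta$, her row $s$ has entries $q_i(s)(1+\mathbb 1\{a=d_i\})$. Her unique best response is $d_i$, and her expected payment is $2$. ∎

### 4.1 Proof of Lemma 4.1

Let $\tau_A\in\mathcal T$ have components $I-\beta_i$ for $i\in A$ and $0$ for $i\in B$. Define $\tau_B$ likewise. Put $x=\theta-\beta$ and
$$\lambda_A=\frac{1}{3(m-1)}\sum_{i\in A}\operatorname{tr}x_i,\qquad \lambda_B=\frac{1}{3(m-1)}\sum_{i\in B}\operatorname{tr}x_i,\qquad y=x-\lambda_A\tau_A-\lambda_B\tau_B .$$
Since $\operatorname{tr}\beta_i=1$, we have $\lambda_A,\lambda_B\in[-1,1]$ and
$$\sum_{i\in A}L_i=3(m-1)(1-\lambda_A),\qquad \sum_{i\in B}L_i=3(m-1)(1-\lambda_B).\tag{3}$$
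The map $x\mapsto y$ is a linear projection of $\mathcal T$ with kernel $\operatorname{span}(\tau_A,\tau_B)$. In particular, $\|y\|\le C\|x\|$.

Each product $g(r_j)g'(r_k)$ contributes to $v_i$ a term that is bilinear in $(\theta_j,\theta_k)$. This term vanishes if $\theta_j=\beta_j$ or $\theta_k=\beta_k$, so it is bilinear in $(x_j,x_k)$. Therefore $v$ is a homogeneous quadratic function of $x$, and $\|v(\theta)\|\le C\|x\|^2$.

**Claim 4.2.** *We have $\langle F(\theta),\mathbf I-\theta\rangle=0$ and $\|y\|\le C\big(\Gamma(\theta)+\varepsilon\|x\|^2+\bar\delta\big)$.*

*Proof.* For any matrices $X$ and $Y$, transposing inside the trace gives $\langle X,Q_{ij}YQ_{ij}^{-1}\rangle=\langle Y,Q_{ji}XQ_{ji}^{-1}\rangle$. Since $b_{ji}=-b_{ij}$, the map $F$ is antisymmetric. Together with $F(\mathbf I)=F(\beta)=0$, this gives
$$\langle F(\theta),\theta\rangle=\langle F(\theta),\mathbf I\rangle=\langle F(\theta),\beta\rangle=0,$$
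which proves the first assertion.

By (1), $F(\tau_A)=F(\tau_B)=0$. Hence $F(\theta)=F(y)$, and (A2) gives $N=\operatorname{span}(\tau_A,\tau_B)$. For every profile $\theta'$,
$$\langle F(y),\theta'-\beta\rangle=\langle F(\theta),\theta'-\theta\rangle\le\Gamma(\theta)+C\big(\varepsilon\|x\|^2+\bar\delta\big).$$
All entries of $\beta$ are positive, so $\theta'-\beta$ can be any point in a fixed ball about $0$ in $\mathcal T$. The vector $y$ lies in a fixed complement of $N$. The maximum of the left side over $\theta'$ is therefore at least $c\|y\|$. ∎

**Claim 4.3.** *We have $\langle v(\theta),\mathbf I-\theta\rangle\ge L\,\big(c\|x\|^2-C\|y\|^2\big)$.*

*Proof.* At the point $x-y=\lambda_A\tau_A+\lambda_B\tau_B$, homogeneity and (2) give $v_i=\lambda_B^2I$ for $i\in A$ and $v_i=\lambda_A^2I$ for $i\in B$. Passing from $x-y$ to $x$ changes each entry of $v$ by at most $C\|x\|\|y\|$. The absolute values of the entries of $\mathbf I-\theta$ sum to $2L$. By (3),
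$$\langle v(\theta),\mathbf I-\theta\rangle\ge3(m-1)\Big[\lambda_B^2(1-\lambda_A)+\lambda_A^2(1-\lambda_B)\Big]-CL\|x\|\|y\|.$$

The bracket is at least $\frac1{10}(\lambda_A^2+\lambda_B^2)(2-\lambda_A-\lambda_B)$. To see this, assume by symmetry that $\lambda_A\ge\lambda_B$.

- If $\lambda_A\ge\frac12$, then $\lambda_A^2\ge\frac15(\lambda_A^2+\lambda_B^2)$ and $1-\lambda_B\ge\frac12(2-\lambda_A-\lambda_B)$. The second term of the bracket suffices.
- If $\lambda_A<\frac12$, the bracket is at least $\frac12(\lambda_A^2+\lambda_B^2)$, while $2-\lambda_A-\lambda_B\le4$.

Using (3) again,
$$\langle v(\theta),\mathbf I-\theta\rangle\ge L\Big(\tfrac1{10}(\lambda_A^2+\lambda_B^2)-C\|x\|\|y\|\Big).$$
Finally, $\lambda_A^2+\lambda_B^2\ge c\|x\|^2-C\|y\|^2$, and the inequality of arithmetic and geometric means absorbs the cross term. ∎

*Proof of Lemma 4.1.* Substitute the bound on $\|y\|$ from Claim 4.2 into Claim 4.3. Since $\|x\|$ is bounded, the resulting term $C\varepsilon^2\|x\|^4$ is absorbed when $\varepsilon_0$ is small. The bets contribute nothing, by the first part of Claim 4.2. Hence
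$$\langle G(\theta),\mathbf I-\theta\rangle\ge\varepsilon L\big(2c_1\|x\|^2-C_1\Gamma^2-C_1\bar\delta^2\big)+\langle D,\mathbf I-\theta\rangle.\tag{4}$$

Choose a core agent $i$ with $\delta_i=\bar\delta$. Then $\langle D,\mathbf I-\theta\rangle\ge c\bar\delta L_i$. There are two cases.

- If $L_i\ge\frac12$, then $c\bar\delta L_i\ge\varepsilon L\bar\delta$ for small $\varepsilon_0$.
- If $L_i<\frac12$, then $\operatorname{tr}x_i>\frac12$, so $\|x\|^2\ge1/(4m)$. Hence $c_1\|x\|^2\ge\bar\delta$ for small $\delta_0$.

In both cases, $\varepsilon Lc_1\|x\|^2+\langle D,\mathbf I-\theta\rangle\ge\varepsilon L\bar\delta$. Taking $\delta_0\le1/(2C_1)$, we find that the right side of (4) is at least $\varepsilon L\big(c_1\|x\|^2+\bar\delta/2-C_1\Gamma^2\big)$. ∎

### 4.2 Errors in the Prior

**Corollary 4.4.** *Fix $\mathcal M(Q,\varepsilon)$ as in Theorem 3.3, and fix $\kappa>0$. If the true prior is close enough to $Q$, then truth-telling is strict, and every other equilibrium is within distance $\kappa$ of the uninformative profile of part 2. Under the hypothesis of part 3, truth-telling remains the unique equilibrium for all priors close enough to $Q$.*

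*Proof.* By strictness, there are neighborhoods of $Q$ and of the truthful profile on which truth-telling is every agent's unique best response. For priors in the first neighborhood, the second contains no other equilibrium. As the prior tends to $Q$, every limit point of equilibria is an equilibrium for $Q$. Both assertions follow by compactness. ∎

## 5 Making Truth-telling the Outcome of Learning

We now let the agents adjust their strategies by projected extragradient ascent [15], with step size $\eta$:
$$\bar\theta^{k}=\Pi\big(\theta^k+\eta G(\theta^k)\big),\qquad \theta^{k+1}=\Pi\big(\theta^k+\eta G(\bar\theta^k)\big).$$
Here $\Pi$ is Euclidean projection onto the strategy profiles. It acts on each agent separately, so each agent uses only her own expected payoffs. The outer agents follow the same rule.

**Theorem 5.1.** *There are constants $C_0,\eta_0>0$ such that the following holds whenever $\varepsilon\le\varepsilon_0$, $\bar\delta\le\delta_0$ and $C_0\varepsilon\le\eta\le\eta_0$. The distance $\|\theta^k-\mathbf I\|$ never increases. Moreover, all $n$ agents are exactly truthful from some finite time onward in each of these cases:*

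1. *$\bar\delta>0$, and the starting profile is arbitrary;*
2. *$\bar\delta=0$, and $\|\theta^0-\mathbf I\|<\|\beta-\mathbf I\|$.*

The range of step sizes is nonempty for all small $\varepsilon$.

*Proof.* Let $\Lambda$ be a Lipschitz constant for $G$ that is valid for all $\varepsilon\le1$, and put $\eta_0=1/(2\Lambda)$. Abbreviate $z=\theta^k$, $\bar z=\bar\theta^k$ and $z^+=\theta^{k+1}$. The two projections give
$$\|z^+-\mathbf I\|^2\le\|z-\mathbf I\|^2-\|z-z^+\|^2+2\eta\langle G(\bar z),z^+-\mathbf I\rangle$$
and, for every profile $\theta'$,
$$\eta\langle G(z),\theta'-\bar z\rangle\le\langle\bar z-z,\theta'-\bar z\rangle.\tag{5}$$

Take $\theta'=z^+$ in (5), and use
$$2\eta\langle G(\bar z)-G(z),z^+-\bar z\rangle\le\eta^2\Lambda^2\|z-\bar z\|^2+\|z^+-\bar z\|^2.$$
This yields the usual extragradient estimate
$$\|z^+-\mathbf I\|^2\le\|z-\mathbf I\|^2-\tfrac34\|z-\bar z\|^2-2\eta\langle G(\bar z),\mathbf I-\bar z\rangle.$$

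Maximizing over $\theta'$ in (5) gives $\Gamma(\bar z)\le C\|z-\bar z\|/\eta$. By Lemma 4.1, the last term of the estimate is therefore at most $C(\varepsilon/\eta)\|z-\bar z\|^2$. For $C_0$ large enough,
$$\|z^+-\mathbf I\|^2\le\|z-\mathbf I\|^2-\tfrac12\|z-\bar z\|^2.$$

Thus the distance to $\mathbf I$ never increases, and $\|\theta^k-\bar\theta^k\|\to0$. It follows that $\Gamma(\bar\theta^k)\to0$, so every limit point is an equilibrium. In case 1 the only equilibrium is $\mathbf I$. In case 2 the equilibrium $\beta$ is too far from $\mathbf I$ to be a limit point. Hence $\theta^k\to\mathbf I$.

A row $w$ projects to the vertex $s$ of the simplex exactly when $w_s-w_a\ge1$ for all $a\ne s$. Near $\mathbf I$, each diagonal entry of $G_i$ exceeds the rest of its row by at least $\varepsilon/2$. So once $\theta^k$ is close enough to $\mathbf I$, all later iterates equal $\mathbf I$.

From then on, each outer agent performs projected ascent on a fixed linear function whose unique maximizer is $I$. Her iterates converge to $I$, and reach it in finite time by the same criterion. ∎

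## 6 Almost Every Prior Is Admissible

*Proof of Theorem 3.3, part 1.* Each condition in Definition 3.1 is a lower bound on the rank of a matrix whose entries are rational functions of $Q$. For (A3), use the basis of $\mathcal Z_i$ formed by the products
$$\big(\mathbb 1\{r_j=a\}-q_j(a)\big)\big(\mathbb 1\{r_k=a'\}-q_k(a')\big),\qquad a,a'<m.$$

A nonzero polynomial vanishes only on a null set. It therefore suffices to give, separately for each condition, one conditionally independent prior with at most $3m$ states that satisfies it. These examples need not have full support. Condition (A1) holds when all agents observe the same uniform signal.

For the other conditions, let $H=\mathbf 1^\perp\subset\mathbb R^m$, fix an orthonormal basis $h_1,\dots,h_{m-1}$ of $H$, and let $\kappa>0$ be small.

**Condition (A2).** For distinct $i,k\in\{1,2,3\}$, define orthogonal maps $O_{ik}$ of $H$ as follows. The map $O_{21}$ shifts the basis cyclically. The map $O_{23}$ negates $h_1$ and fixes the other basis vectors. The remaining maps are the identity. Let $R_{ik}=2O_{ik}$, and let $R_{ii}$ be the identity of $H$. Extend these maps, and their inverses, by zero on $\mathbf 1$.

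Take $3(m-1)+1$ equally likely states, identified with the vertices $z=(z^1,z^2,z^3)$ of a regular simplex in $H^3$. Position the simplex so that $z$ has mean zero and identity covariance. In state $z$:

- agent $i\in A$ draws her signal from $\mathbf 1/m+\kappa z^i$;
- agent $k+3\in B$ draws her signal from $\mathbf 1/m+\kappa\sum_iR_{ik}^\top z^i$.

All marginals in the core are uniform, and $Q_{i,k+3}=\mathbf 1\mathbf 1^\top/m^2+\kappa^2R_{ik}$.

The form $\langle F(x),x'\rangle$ pairs the components of one team with those of the other through a square matrix. So $N$ is the direct sum of the left and right kernels of that matrix, and these have equal dimension. It suffices to show that the elements of $N$ supported on $B$ form a line.

Write such an element as $x_{k+3}=\mathbf 1\mu_k^\top+X_k$, where $\mu_k\in H$ and $X_k$ is an operator on $H$. Then
$$Q_{i,k+3}\,x_{k+3}\,Q_{i,k+3}^{-1}=\frac1{m\kappa^2}\,\mathbf 1\mu_k^\top R_{ik}^{-1}+R_{ik}X_kR_{ik}^{-1}.$$
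This matrix has zero row sums, so membership in $N$ forces $F_i(x)=0$ for $i\in A$. Equivalently, for $i=1,2,3$,
$$2\mu_i=\frac12\sum_{k\ne i}O_{ik}\mu_k,\qquad 2X_i=\sum_{k\neq i}O_{ik}X_kO_{ik}^\top.$$

In the first system, choosing $i$ to maximize $\|\mu_i\|$ shows that every $\mu_i$ is zero.

In the second, choose $i$ to maximize $\|X_i\|$. Strict convexity of the norm gives $X_i=O_{ik}X_kO_{ik}^\top$ for both $k\neq i$. All three norms are then equal, so this identity holds for every $i$. The case $i=1$ gives $X_1=X_2=X_3$. The case $i=2$ shows that this common operator commutes with $O_{21}$ and $O_{23}$. It then commutes with every coordinate reflection, so it is diagonal. It also commutes with the shift, so it is scalar. This proves (A2).

**Condition (A3).** Fix a core agent $i$. There are $3(m-1)^2\ge m$ functions of the form $h_\alpha(r_j)h_{\alpha'}(r_k)$, with $j<k$ in the opposite team. Choose $m$ of them, and call them $f_1,\dots,f_m$. Take $m+3\le3m$ equally likely states.

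In state $s\le m$, agent $i$ observes $s$. If $f_s=h_\alpha(r_j)h_{\alpha'}(r_k)$, then agents $j$ and $k$ draw their signals from $\mathbf 1/m+\kappa h_\alpha$ and $\mathbf 1/m+\kappa h_{\alpha'}$. Their teammate draws uniformly.

Assign one of the three remaining states to each member of the opposite team. In her state, she draws from the distribution that makes her overall marginal uniform, and her teammates draw uniformly. Then each $f_{s'}$ lies in $\mathcal Z_i$, and
$$\mathbb E\big[\mathbb 1\{\sigma_i=s\}f_{s'}(\sigma)\big]=\frac{\kappa^2}{m+3}\,\mathbb 1\{s=s'\}.$$
This proves (A3). ∎

## 7 Optimizing the Gap

The *gap* of a truthful mechanism is the least amount by which any agent prefers truth-telling to any other equilibrium. Let $\Delta^*(Q)$ be the supremum of the gap over mechanisms with payments in $[0,1]$. Kong, Ligett and Schoenebeck [13] optimize a related quantity, for binary peer prediction and with the all-0 and all-1 equilibria set aside.

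Let $p_{\min}\le m^{-n}$ be the probability of the least likely signal profile. Let $\nu$ be the least value of $\Pr[\sigma_j=s\mid\sigma_{-j}]$, over all agents and all signals.

**Theorem 7.1.** *For every admissible prior,*
$$p_{\min}\ \le\ 1-\Delta^*(Q)\ \le\ \nu^{-7}p_{\min}.$$
*The upper bound holds even if only mechanisms with exactly two equilibria are allowed.*

*Proof.* By Claim 2.1, every mechanism has an uninformative equilibrium. Let $\mu$ be the law of its reports. The gap is at most the total variation distance between $Q$ and $\mu$, which is
$$1-\sum_r\min\{Q(r),\mu(r)\}\le1-\sum_rp_{\min}\,\mu(r)=1-p_{\min}.$$

For the other direction, take the defaults $d_i$ from a least likely signal profile. Let $\tilde u_i$ be the payment of $\mathcal M(Q,\varepsilon)$, mapped into $[0,1]$ by an increasing affine function. Let $Z_i$ indicate that some outer agent other than $i$ departs from her default. For small $\alpha>0$, pay
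$$(1-\alpha)Z_i+\alpha\tilde u_i.$$
By Claim 2.2, the two equilibria are unchanged. In the uninformative one, $Z_i=0$. Under truth-telling, the event $Z_i=0$ fixes all but at most seven signals to agree with the least likely profile, so it has probability at most $\nu^{-7}p_{\min}$. The term $\tilde u_i$ also favors truth-telling. Letting $\alpha\to0$ completes the proof. ∎

## 8 Symmetric Priors

An exchangeable prior is never admissible. If the members of each team use a common strategy, all the bets cancel, so (A2) fails. We treat these priors with a different mechanism.

Let $Q$ be exchangeable and let $n\ge3$. Write $p_s$ for the law of one agent's signal, given that another agent observed $s$. Put
$$\chi(s,s')=\sum_t\frac{p_s(t)^2}{p_{s'}(t)}.$$
We impose three conditions.

- **(S1)** The $p_s$ are distinct, and $\chi$ has a unique maximizer $(a_2,a_3)$.
- **(S2)** The ratio $\rho(t)=p_{a_2}(t)/p_{a_3}(t)$ is injective in $t$.
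- **(S3)** The probability $e(t)=\Pr[\sigma_2=a_2,\sigma_3=a_3\mid\sigma_1=t]$ is injective in $t$.

For binary signals, (S1) and (S2) say that $p_1(1)\ne p_2(1)$ and $p_1(1)\ne p_2(2)$. Both follow from the assumptions of [13].

**Theorem 8.1.** *Almost every exchangeable prior satisfies (S1)–(S3). For each such prior and each $\kappa>0$, there is a mechanism with exactly three equilibria:*

1. *truth-telling, which is strict and focal;*
2. *a profile of constant reports;*
3. *a profile that is truthful except that two agents, each at one signal, lie with probability at most $\kappa$.*

A finite game whose equilibria are all regular has an odd number of them [9]. By Claim 2.1, a truthful mechanism of that kind has at least three. The mechanism of Theorem 3.3 goes below this bound only because it is degenerate at $\beta$.

**Proof Overview.** Agent 1 leads, and agents 2 and 3 test her. Each tester has a special report, and both special reports can be in use only if agent 1 is nearly truthful. Agent 1 is paid for predicting the event that both are made.

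*Proof.* **Genericity.** The three-signal marginals of exchangeable priors contain an open set of symmetric distributions. It suffices to check that each possible failure implies a polynomial equation in this marginal that is not an identity.

- No $2\times2$ minor of a symmetric matrix vanishes identically. This gives distinctness of the $p_s$, and (S2). It also gives $a_2\neq a_3$, since $\chi(s,s)=1<\chi(s,s')$ for $s\neq s'$.
- Let $Q_{12}[s',s']$ tend to zero. Exactly the values $\chi(s,s')$ with $s\ne s'$ diverge, at rates $p_s(s')^2$ that can be made distinct. So no two off-diagonal values of $\chi$ agree identically.
- For $t\neq t'$, the equation $e(t)=e(t')$ reads $Q(t,a_2,a_3)\,q_1(t')=Q(t',a_2,a_3)\,q_1(t)$. It equates two products of linear forms with different factors, so it is not an identity.

**The test.** Let $\theta$ denote the strategy of agent 1. Another agent with signal $s$ expects $r_1$ to have law $p_s\theta$. Define
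$$\ell_2=2\rho-\langle p_{a_2},2\rho\rangle,\qquad \ell_3=\langle p_{a_3},\rho^2\rangle-\rho^2,\qquad \phi_j(s,\theta)=\langle p_s\theta,\ell_j\rangle.$$
Expanding the square shows that
$$\phi_2(s,\theta)+\phi_3(s',\theta)=\chi(s,s')-\chi(a_2,a_3)-\sum_{t,a}p_{s'}(t)\,\theta[t,a]\left(\frac{p_s(t)}{p_{s'}(t)}-\rho(a)\right)^2.$$
By (S1) and (S2), this is negative unless $(s,s',\theta)=(a_2,a_3,I)$. Since $\phi_j(a_j,I)=0$, it follows that $\phi_j(s,I)<0$ for $s\neq a_j$.

Let $S(a,t)=1-\frac12\sum_{t'}(\mathbb 1\{t'=t\}-p_a(t'))^2\in[0,1]$ be the Brier score of the prediction $p_a$ when the outcome is $t$. Put
$$U=\{\theta:\min_t\theta[t,t]\ge1-\kappa\},\qquad U'=\{\theta:\min_t\theta[t,t]\le1-\kappa\}.$$
Decrease $\kappa<1$ until two properties hold throughout $U$. First, for each $s$, the report $a=s$ uniquely maximizes $\langle p_s\theta,S(a,\cdot)\rangle$. Second, $\phi_j(s,\theta)<0$ for $s\ne a_j$.

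By compactness, there is $\gamma>0$ such that $\phi_j(s,\theta)<-\gamma$ on $U$ for $s\ne a_j$, and $\phi_2(s,\theta)+\phi_3(s',\theta)<-2\gamma$ on $U'$ for all $s,s'$.

**The payments.** Pay tester $j\in\{2,3\}$ the amount $\ell_j(r_1)+\gamma$ if she reports $a_j$, and $\frac\gamma2S(r_j,r_1)$ otherwise. Pay each agent $j\geq4$ the amount $S(r_j,r_1)$. Then:

- **(P1)** If $\theta\in U'$, then for one of the testers the report $a_j$ is strictly suboptimal at every signal.
- **(P2)** If $\theta\in U$, every agent $j\ge2$ strictly prefers the truth, except possibly a tester with signal $a_j$.
- **(P3)** If $\theta=I$, there is no exception.

These properties survive if we add a small constant to the payment for each report of each agent $j\ge2$. Choose the constants generically, so that two more properties hold.

First, each of these agents has a unique best response when $r_1$ is always $1$.

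Second, let $\theta^\lambda$ be truthful, except that signal $m$ is reported as $m-1$ with probability $\lambda$. We require that, for each $\lambda$, at most one pair of reports is tied in total among the two testers with signals $a_2$ and $a_3$. This is generic because two ties impose two independent conditions on the constants, and only one parameter $\lambda$ is available.

We assume the signals have been labeled so that $e(1)<\dots<e(m)$. Choose $\xi\in(0,\kappa]$ with $e(t-1)<(1-\xi)e(t)$ for all $t\ge2$. Choose thresholds satisfying
$$e(t-1)<c_t<(1-\xi)e(t)\quad(2\le t<m),\qquad c_m=(1-\xi)e(m).$$
Let $E$ be the event $\{r_2=a_2,\ r_3=a_3\}$, and pay agent 1 the amount $\sum_{t=2}^{r_1}(\mathbb 1_E-c_t)$. If she assigns probability $\pi$ to $E$, her best reports are those $t$ with $c_t\le\pi\le c_{t+1}$, where $c_1=-\infty$ and $c_{m+1}=\infty$.

**Case 1: equilibria with $\theta\in U'$.** By (P1), the event $E$ has probability zero. So agent 1 always reports $1$, and the others play their unique best responses, which are constant. Conversely, this profile is an equilibrium, because the constant strategy lies in $U'$.

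**Case 2: equilibria with $\theta\notin U'$.** Here $\theta\in U$. By (P2), tester $j$ reports $a_j$ only at signal $a_j$, say with probability $k_j$. Agent 1 with signal $t$ therefore assigns probability $k\,e(t)$ to $E$, where $k=k_2k_3$.

Since $\theta[m,m]>0$, we must have $k\ge1-\xi$. Agent 1 is then strictly truthful at every signal $t<m$. Hence $\theta=\theta^\lambda$ for some $\lambda<\kappa$, and $\lambda>0$ requires $k=1-\xi$. If $\lambda=0$, then (P3) gives the strict truthful equilibrium.

Suppose $\lambda>0$. Let $g_j(\lambda)$ be the advantage of reporting $a_j$ over the best alternative, for tester $j$ with signal $a_j$. Since $0<k<1$, we must have $\min(g_2,g_3)(\lambda)=0$. This minimum is concave in $\lambda$. It is positive at $0$ by (P3), and negative at $\kappa$ by (P1). So it has exactly one zero $\lambda^*\in(0,\kappa)$.

At $\lambda^*$, exactly one tester is indifferent, and she is indifferent between exactly two reports. She must report $a_j$ with probability $1-\xi$. This determines a single profile. Both mixing agents are indifferent in it, so it is an equilibrium.

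**Making truth-telling focal.** Add $M\,\mathbb 1_E$ to the payment of agent 1, and add $M\,\mathbb 1\{r_1=m\}$ to every other payment. By Claim 2.2, the equilibria are unchanged. Each of these two events is strictly more likely under truth-telling than in either other equilibrium. So truth-telling is focal for large $M$. ∎

## 9 Future Directions

We do not know whether exchangeable priors allow a strictly truthful mechanism with only two equilibria. We also do not know whether fewer than six agents suffice in Theorem 3.3.

Our incentives are strict, but they may be small compared with the stakes of the bets, and $\varepsilon_0$ may shrink as the prior approaches an inadmissible one. It would be useful to know the best possible margin. This matters most when observing a signal is costly, since any such cost strengthens the uninformative equilibrium. Finally, Theorem 5.1 assumes that agents observe their expected payoffs, and learning from realized payments remains to be analyzed.
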